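# Spin Gap and Its Continuous Closing in the Plaquette Resonating-Valence-Bond Phase of the CaV₄O₉ Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous results are presented for the nearest neighbor spin-1/2 Heisenberg model on the 1/5-depleted square lattice, with plaquette exchange $J$ and dimer exchange $J'$. The gap is at least $J-3J'$ for every system size, and it also stays open for $J'/J>1+\sqrt3$. At every coupling the lowest excited level contains a triplet, and the gap is Hölder continuous uniformly in the size. The plaquette phase and the dimer phase each end at a critical coupling where the triplet gap tends continuously to zero. The continuity theorem holds for unfrustrated spin-1/2 antiferromagnets in any dimension.

Gapped singlet phases of quantum antiferromagnets are well documented numerically, but few are under mathematical control. General perturbation theorems cover very weakly coupled clusters [1]. A computer-assisted proof of the Haldane gap [2] has recently been extended to other chains and ladders [3], and to the square bilayer with $J/J_\perp\le1/10$ [4]. The Lee-Yang theorem gives a gap on any bipartite lattice in a staggered field, but this bound vanishes with the field [5,6]. These results do not tell how a gapped phase at zero field comes to an end.

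A natural place to ask this question is the 1/5-depleted square lattice of CaV₄O₉. Ueda, Kontani, Sigrist and Lee [7] attributed the spin gap of this compound to a plaquette resonating-valence-bond (PRVB) state. In their second order perturbation theory the PRVB gap closes at $J'/J=1.215$ and the dimer gap at $J/J'=0.732$. They identified these points with the phase boundaries by assuming that the gap vanishes at the transitions. Quantum Monte Carlo simulations later found Néel order for $0.94\lesssim J'/J\lesssim1.7$ [8]. In this paper we prove that both gapped phases exist in explicit ranges of couplings, and we prove the assumption on how they end. To our knowledge neither has been established before.

We consider the spin-1/2 Hamiltonian

$$\mathcal H=\sum_{\langle ij\rangle}J_{ij}\,\mathbf s_i\cdot\mathbf s_j,\qquad J_{ij}>0, \tag{1}$$

on a finite connected bipartite graph with sublattices $A$ and $B$ of equal size. Let $\epsilon_i=1$ on $A$ and $\epsilon_i=-1$ on $B$, and put $\mathbf m_i=2\epsilon_i\mathbf s_i$ and $m_i^\pm=\epsilon_is_i^\pm$. In the Ising basis with Marshall signs, $m_i^\pm$ and $e^{-t\mathcal H}$ have nonnegative matrix elements. The lowest state of each $S^z$ sector is unique, has positive amplitudes, and has total spin $|S^z|$ [9]. We denote the ground state by $|0\rangle$, the lowest state with $S^z=1$ by $|1\rangle$, and their energy difference by $\Delta>0$.

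The 1/5-depleted lattice is a periodic $L\times L$ array of plaquettes, with $L\ge4$ even. The four bonds of a plaquette have exchange $J$. Facing corners of adjacent plaquettes are joined by dimer bonds $J'$. We write $x=J'/J$, and $\Delta_L(x)$ for the spin gap in units of $J$. Our results are as follows.

**(i)** For every model (1), no excited state lies below the lowest triplet. Thus $\Delta$ is the full spectral gap.

**(ii)** On the 1/5-depleted lattice of any size,

$$\Delta\ge J-3J', \tag{2}$$

$$\Delta\ge\frac{J'^2-2JJ'-2J^2}{J+J'}. \tag{3}$$

**(iii)** On each compact interval of $x>0$ there is a constant $C$, independent of $L$, such that

$$|\Delta_L(x)-\Delta_L(x')|\le C|x-x'|^{1/3}. \tag{4}$$

**(iv)** There are couplings $1/3\le x_1\le x_2\le1+\sqrt3$ such that $\Delta_\infty(x)=\lim_L\Delta_L(x)$ exists for $x\le x_1$ and for $x\ge x_2$. It is positive in the PRVB phase $x<x_1$ and in the dimer phase $x>x_2$. It vanishes at $x_1$ and $x_2$, and as either point is approached from its gapped side,

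$$\Delta_\infty(x)\le C|x-x_{1,2}|^{1/3}. \tag{5}$$

We start with the explicit bounds (ii). The idea is to evaluate an equation of motion between $\langle0|$ and $|1\rangle$ in the valence bond basis [10], where all weights are nonnegative.

A singlet valence bond state pairs each $A$ site with a $B$ site. In a triplet valence bond state one pair is replaced by two up spins. We choose both kinds to have nonnegative amplitudes in the Marshall basis. The projector $P_{ab}=\frac14-\mathbf s_a\cdot\mathbf s_b$ of a bond maps each such state to a nonnegative multiple of another. Projection by $e^{-t\mathcal H}$ therefore shows that $|0\rangle$ and $|1\rangle$ are nonnegative combinations of them.

Superposing a singlet bra and a triplet ket gives a diagram of closed loops and one open *string*, which runs from the unpaired $A$ site to the unpaired $B$ site. Rotate the $B$ spins by $\pi$ about the $y$ axis. A singlet becomes $\uparrow\uparrow+\downarrow\downarrow$, and $\mathbf m_i$ becomes the Pauli vector on $A$ and its transpose on $B$. The matrix element of a product of $\mathbf m$'s then factorizes into a trace for each loop and an element $\langle\downarrow|\cdots|\uparrow\rangle$ for the string. The Pauli matrices act in the order in which the sites are visited.

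For a vector operator $\mathbf O$, the element $\frac12\langle0|O^x-iO^y|1\rangle$ is thus a weighted sum of the *values* of $\mathbf O$ on diagrams. The weights, which include a factor 2 per loop, are nonnegative and independent of $\mathbf O$. We denote this sum by an overbar.

The value $u_i$ of $\mathbf m_i$ is 1 if $i$ is on the string and 0 otherwise. For $a\in A$ and $b\in B$, the value $w_{ab}$ of $\mathbf W_{ab}=\frac i2\mathbf m_a\times\mathbf m_b$ vanishes unless both sites are on the string. It is then $+1$ if $a$ precedes $b$, and $-1$ otherwise. Finally, for three distinct sites let

$$\mathbf F(a;b,c)=\tfrac14[\mathbf m_a(\mathbf m_b\cdot\mathbf m_c)-\mathbf m_c(\mathbf m_a\cdot\mathbf m_b)].$$

Since $\sum_\alpha\sigma^\alpha\sigma^\alpha=3$ and $\sum_\alpha\sigma^\alpha\sigma^\beta\sigma^\alpha=-\sigma^\beta$, its value is

$$f(a;b,c)=\begin{cases}+\frac12&a\text{ on the string, } b,c\text{ on one loop},\\ -\frac12&c\text{ on the string, } a,b\text{ on one loop},\\ +1&\text{all on the string, } c\text{ in the middle},\\ -1&\text{all on the string, } a\text{ in the middle},\\ 0&\text{otherwise.}\end{cases} \tag{6}$$

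The Pauli identities $[\boldsymbol\sigma_a,\boldsymbol\sigma_a\cdot\boldsymbol\sigma_c]=-2i\boldsymbol\sigma_a\times\boldsymbol\sigma_c$ and $[\boldsymbol\sigma_a\times\boldsymbol\sigma_b,\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b]=4i(\boldsymbol\sigma_a-\boldsymbol\sigma_b)$ express $[\mathbf W_{ab},\mathcal H]$ through $\mathbf m$ and $\mathbf F$. Between $\langle0|$ and $|1\rangle$ this gives the exact relation

$$\Delta\,\bar w_{ab}=\tfrac12J_{ab}(\bar u_a+\bar u_b)+\sum_{c\ne b}J_{ac}\bar f(a;b,c)+\sum_{c\ne a}J_{bc}\bar f(b;a,c). \tag{7}$$

Let $Q$ and $D$ be the sums of $w$ over the plaquette bonds and over the dimer bonds, and let $n=\sum_iu_i$. For a site $a$ of either sublattice, denote its dimer partner by $a^*$ and its plaquette neighbors by $b,b'$. Summing Eq. (7), we obtain

$$\Delta\bar Q=J\bar g+J'\sum_{a,b}\bar f(a;b,a^*), \tag{8}$$

$$\Delta\bar D=\tfrac12J'\bar n+J\sum_{a,b}\bar f(a;a^*,b). \tag{9}$$

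Here $a$ runs over all sites and $b$ over both of its plaquette neighbors, and

$$g=\sum_a(u_a+h_a),\qquad h_a=f(a;b,b')+f(a;b',b).$$

Call $a$ a *turning site* if $a,b,b'$ are all on the string and $a$ is not the middle one. Let $n_t$ be the number of turning sites. By Eq. (6), $h_a$ is nonzero only in the following cases:

- $h_a=1$ if $a$ is a turning site, or if $a$ is on the string and $b,b'$ share a loop.
- $h_a=-2$ if $a$ lies between $b$ and $b'$ on the string.
- $h_a=-\frac12$ if one neighbor is on the string and $a$ shares a loop with the other.

The resulting contributions of one plaquette are listed in Table I.

**Table I.** Contributions of a plaquette visited by the string.

| $n$ | 1 | 2 | 3 | 3 | 4 | 4 |
|---|---|---|---|---|---|---|
| $n_t$ | 0 | 0 | 0 | 1 | 2 | 4 |
| $g$ | $\ge\frac12$ | $\ge1$ | 1 | 4 | 2 | 8 |
| $\lvert Q\rvert$ | 0 | $\le1$ | 0 | 2 | $\le2$ | 4 |

For $n=1$, each neighbor of the visited site may contribute $-\frac12$. If both do, they share a loop, and the visited site has $h=1$. For $n=2$, only the two unvisited sites can have $h<0$. For $n=3$, only the site with two visited neighbors has $h\ne0$. For $n=4$, the turning sites are the local extrema of the visiting order around the plaquette, so $n_t$ is 2 or 4 and $g=3n_t-4$. For the last row, note that two visited bonds meeting at a site contribute $\pm2$ to $Q$ if it is a turning site, and 0 otherwise.

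Unvisited plaquettes contribute nothing. The table and $h_a\le u_a$ show that every diagram obeys

$$n+n_t\le3g,\qquad |Q|\le g,\qquad |Q|\le n,\qquad g\le2n. \tag{10}$$

The sum $f(a;b,a^*)+f(a;b',a^*)$ can be negative only if $a^*$ is on the string. It can be less than $-1$ only if $a$ separates $a^*$ from both $b$ and $b'$ along the string, in which case $a$ is a turning site and the sum is $-2$. Hence $\sum_{a,b}f(a;b,a^*)\ge-(n+n_t)\ge-3g$. Equation (8) now gives

$$\Delta\bar g\ge\Delta\bar Q\ge(J-3J')\bar g .$$

Since $\bar g\ge\bar n/3>0$, this proves Eq. (2).

For the dimer side we subtract $J/2J'$ times Eq. (8) from Eq. (9). The combination $f(a;a^*,b)-\frac12f(a;b,a^*)$ is nonnegative when $b$ is off the string. It is at least $-\frac12$ when $b$ alone is on the string, and it vanishes when exactly two of the sites are. When all three are, it equals $-\frac12$, $-\frac12$ or $1$, according as $a$, $a^*$ or $b$ is in the middle. It is therefore at least $-u_b/2$. With $D\le n/2$ and Eq. (10),

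$$\Delta\Big(\frac12+\frac J{2J'}\Big)\bar n\ge\Delta\Big(\bar D-\frac J{2J'}\bar Q\Big)\ge\Big(\frac{J'}2-J-\frac{J^2}{J'}\Big)\bar n,$$

which is Eq. (3).

The last argument applies whenever each site has one bond $J'$ and $z$ bonds $J$. Then $g$ contains $zu_a/2$ for each site and one term $h$ for each pair of its $J$ neighbors, so $g\le z^2n/2$ and $|Q|\le zn/2$. Equation (3) holds with $J$ replaced by $zJ/2$. For the square bilayer this gives a gap for $J/J_\perp<(\sqrt3-1)/4\simeq0.183$, which extends the range of Ref. [4].

To treat arbitrary couplings we need the Lee-Yang property of Asano and of Suzuki and Fisher [11], whose proof we recall in a convenient form. Represent a state by a polynomial $\psi(z)$, with a factor $z_i$ for each up spin in the ordinary Ising basis. Call it *stable* if it has no zero in

$$\Omega=\{z:\ \epsilon_i\,\mathrm{Im}\,z_i>0\text{ for all }i\}.$$

Then the operators

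$$e^{-t\mathcal H}\quad(t\ge0),\qquad 1+\theta m_i^-,\quad 1-\theta m_i^+\quad(\mathrm{Im}\,\theta\ge0) \tag{11}$$

preserve stability. The second shifts $z_i$ by $\epsilon_i\theta$. The third shifts $-1/z_i$ by $\epsilon_i\theta$ and multiplies by the nonvanishing factor $1-\epsilon_i\theta z_i$.

For the first, the Trotter formula and Hurwitz's theorem reduce the claim to $1+cP_{ab}$ with $c\ge0$. Fix a point of $\Omega$. The projector commutes with a common Möbius transformation of $z_a$ and $z_b$. Choose one that maps the upper half plane to the unit disk and the given $z_a$ to 0. Let $\zeta$ be the image of the variable $z_a$, and $\xi$ the reciprocal of the image of $z_b$. Up to a common nonzero factor,

$$\psi=1+\alpha\xi+\alpha'\zeta+\beta\zeta\xi,\qquad P_{ab}\psi=\tfrac12(1-\beta)(1-\zeta\xi),$$

and $\psi\ne0$ for $|\zeta|,|\xi|<1$. Setting $\zeta=0$ gives $|\alpha|\le1$, and setting $\zeta=\xi$ gives $|\beta|\le1$. Hence $(1+cP_{ab})\psi$ has positive real part at $\zeta=0$, as required. In particular the ground state $\psi_0$ is stable, because it is obtained by projection from the stable Néel monomial $\prod_{a\in A}z_a$.

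We can now prove (i). As in Ref. [6], we examine the ratio of an excited state to the ground state. Let $\Pi$ project on the first excited level, of energy $E_0+\delta$, and suppose that this level contains only singlets. The state $\phi_y=\prod_i(z_i+\epsilon_iy_i)$ is stable for $\mathrm{Im}\,y_i\ge0$. For large $t$,

$$e^{-t(\mathcal H-E_0)}\phi_y=c(y)\psi_0+e^{-\delta t}\,\Pi\phi_y+o(e^{-\delta t}),\qquad c(y)=\langle0|\phi_y\rangle .$$

At any $z\in\Omega$ the left side is affine in $y_k$ and has no zero with $\mathrm{Im}\,y_k\ge0$. Its logarithmic derivative in $y_k$ therefore has nonpositive imaginary part at real $y$. Since $c(y)$ is real, the leading term does not contribute. Wherever $c(y)\ne0$, it follows that

$$R(z)=\frac{\partial_{y_k}[\Pi\phi_y/c(y)](z)}{\psi_0(z)}$$

satisfies $\mathrm{Im}\,R\le0$ on $\Omega$.

The numerator and the denominator are real singlets, and hence homogeneous polynomials of equal degree. Thus $R(-\bar z)$ is the complex conjugate of $R(z)$. The map $z\to-\bar z$ preserves $\Omega$, so $\mathrm{Im}\,R=0$ and $R$ is constant. The constant is zero because the numerator is orthogonal to $\psi_0$.

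This holds for every $k$, so $\Pi\phi_y=c(y)\chi$ with a fixed vector $\chi$ on an open set of real $y$. These $\phi_y$ span the Hilbert space, and hence $\Pi=|\chi\rangle\langle0|$. This is impossible, because $\Pi\ne0$ and $\Pi|0\rangle=0$. The level therefore contains a state with $S^z=1$, and $\delta=\Delta$.

Next we derive the correlation inequality behind (iii). Let $p,q,\dots$ denote points in space and imaginary time, and let brackets denote time ordered ground state averages. Define

$$G_{pq}=\langle m_p^-m_q^+\rangle=G_{qp}>0,\qquad K_{pq}=\sqrt{G_{pq}},\qquad X(pp';qq')=\langle m_p^-m_{p'}^-m_q^+m_{q'}^+\rangle .$$

For real $\varphi,\varphi'$ consider

$$Z=\langle(1+\theta m_p^-)(1+\theta'm_{p'}^-)(1-\varphi m_q^+)(1-\varphi'm_{q'}^+)\rangle=1-\theta B-\theta'B'+\theta\theta'\varphi\varphi'X,$$

where $B=\varphi G_{pq}+\varphi'G_{pq'}$ and $B'=\varphi G_{p'q}+\varphi'G_{p'q'}$. The polynomial $Z\psi_0$ is a limit of products of the operators (11) acting on $\psi_0$. By Hurwitz's theorem, $Z\ne0$ for $\mathrm{Im}\,\theta>0$ and $\mathrm{Im}\,\theta'>0$.

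This requires $BB'\ge\varphi\varphi'X$. Otherwise the root $\theta'=(1-B\theta)/(B'-\varphi\varphi'X\theta)$ would lie in the upper half plane together with $\theta$. Thus $BB'-\varphi\varphi'X$ is a nonnegative quadratic form in $\varphi,\varphi'$, and its discriminant gives

$$(K_{pq}K_{p'q'}-K_{pq'}K_{p'q})^2\le X(pp';qq')\le(K_{pq}K_{p'q'}+K_{pq'}K_{p'q})^2. \tag{12}$$

The algebraic step used here is the Rayleigh inequality for real stable polynomials [12].

Let us weaken the bonds along the path $J_{ab}-\lambda\eta_{ab}$, with $0\le\lambda\le1$ and $0\le\eta_{ab}<J_{ab}$. First order perturbation theory gives the exact derivative

$$\partial_\lambda G_{pq}=\sum_{\langle ab\rangle}\eta_{ab}\int dt\,\big[\langle m_p^-m_q^+\,\mathbf s_a\cdot\mathbf s_b\rangle-G_{pq}\langle\mathbf s_a\cdot\mathbf s_b\rangle\big], \tag{13}$$

where $a$ and $b$ are taken at time $t$.

By rotation invariance, the four point function of the vectors $\epsilon_i\mathbf s_i$ is a sum of three products of Kronecker deltas. Call the coefficients of the pairings $(pq)(ab)$, $(pa)(qb)$ and $(pb)(qa)$, respectively, $c_1,c_2,c_3$. Then

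$$X(pb;qa)=4(c_1+c_2),\qquad X(pa;qb)=4(c_1+c_3),\qquad X(pq;ab)=4(c_2+c_3).$$

The first term in the bracket of Eq. (13) is $-2(3c_1+c_2+c_3)$, and $\langle\mathbf s_a\cdot\mathbf s_b\rangle=-\frac32G_{ab}$. Put $k_1=K_{pq}K_{ab}$, $k_2=K_{pa}K_{bq}$ and $k_3=K_{pb}K_{aq}$. By Eq. (12) the bracket is

$$\begin{aligned}&\tfrac32k_1^2-\tfrac34X(pb;qa)-\tfrac34X(pa;qb)+\tfrac14X(pq;ab)\\ &\quad\le\tfrac32k_1^2-\tfrac34(k_1-k_2)^2-\tfrac34(k_1-k_3)^2+\tfrac14(k_2+k_3)^2\\ &\quad\le\tfrac32k_1(k_2+k_3).\end{aligned}$$

We divide by $2K_{pq}$ and use $\frac34K_{ab}\le1$. The result is a closed inequality for the *square root* of the correlation function,

$$\partial_\lambda K_{pq}\le\sum_{a,b}\int dt\,K_{pa}\,\eta_{ab}\,K_{bq}, \tag{14}$$

with the sum over ordered pairs. It plays the role that the Lebowitz inequality has in the proof that the mass of $\phi^4$ theory is continuous [13].

For $\mu\ge0$ define

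$$\kappa(\mu)=\max_i\sum_j\int dt\,e^{\mu|t|}K_{(i,0)(j,t)},\qquad \eta=\max_a\sum_b\eta_{ab}.$$

Because $\langle0|m_i^-|1\rangle>0$, each $G$ decays in time at exactly the rate $\Delta$. Hence $\kappa(\mu)$ is finite if and only if $2\mu<\Delta$.

As long as the gap exceeds $2\mu$ along the path, integration of Eq. (14) gives $\kappa_\lambda\le\kappa_0+\eta\int_0^\lambda\kappa_{\lambda'}^2\,d\lambda'$. If $\eta\kappa_0<1$, it follows that $\kappa_\lambda\le\kappa_0/(1-\eta\kappa_0)$. Suppose that the gap, which is continuous in a finite system, reaches $2\mu$ for the first time at some $\lambda$. Fatou's lemma would make $\kappa$ finite there, a contradiction. The gap $\tilde\Delta$ of the weakened model therefore obeys

$$\eta\,\kappa(\mu)<1\quad\Longrightarrow\quad\tilde\Delta>2\mu . \tag{15}$$

It remains to bound $\kappa$. Let $v=\max_a\sum_bJ_{ab}$, and assume that a ball of radius $r$ contains at most a constant times $(1+r)^d$ sites. The constants below depend only on this growth condition and on an upper bound for $v$. The trial state $m_i^+|0\rangle$ shows that $\Delta\le C$.

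The spectral representation gives $G\le e^{-\Delta|t|}$. For sites at distance $r$, the exponential clustering theorem (Theorem 2 of Ref. [14]) gives $G\le Ce^{-c\Delta r}$ whenever $|t|\le cr$. Here we use (i), since that theorem involves the full gap. Together these imply $\sum_jK\le C(|t|+1/\Delta)^de^{-\Delta|t|/2}$. Integration over $t$ gives the upper bound in

$$\frac{\Delta}{v(\Delta-2\mu)}\le\kappa(\mu)\le\frac C{(\Delta-2\mu)^{d+1}},\qquad0<2\mu<\Delta . \tag{16}$$

For the lower bound, multiply all couplings by $2\mu/\Delta$. Then $\tilde\Delta=2\mu$ and $\eta=v(1-2\mu/\Delta)$, so Eq. (15) forces $\eta\kappa\ge1$.

Inserting the upper bound in Eq. (15), we find for an arbitrary weakening of the bonds

$$\tilde\Delta\ge\Delta-C\eta^{1/(d+1)}, \tag{17}$$

with $C$ independent of the system size. Strengthening is covered too, because an increase of some bonds is an overall rescaling followed by a weakening. In particular, lowering $x$ weakens the dimer bonds, and raising $x$ weakens the plaquette bonds up to a change of the energy unit. With $d=2$ this proves (iii).

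We now show that the gap must close between the two limits. It was noticed in Ref. [7] that plaquette and dimer singlets behave differently under reflection; see also Ref. [15]. On a bipartite torus, however, the ground state is unique for all $x$ and its parity cannot change. We therefore transfer the problem to a torus of odd size.

Take the path $J=1-\lambda$, $J'=\lambda$. We use the following facts about quasi-adiabatic continuation [16]. For each $\gamma>0$ there is a real function $W_\gamma(t)$, decaying faster than any power, such that the unitary flow $U(\lambda)$ generated by $\int dt\,W_\gamma(t)\,e^{it\mathcal H}(\partial_\lambda\mathcal H)e^{-it\mathcal H}$ has two properties:

- It transports the ground state as long as the gap is at least $\gamma$.
- With or without a gap, deleting the bonds farther than $r$ from a local operator $O$ changes $U^\dagger OU$ in norm by less than any power of $1/r$, uniformly in the system size.

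Suppose that the gap is at least $\gamma$ on the whole path for arbitrarily large even $L$. Then $U(1)$ maps the product of plaquette singlets to the product of dimer singlets. Apply the corresponding flow to the plaquette product on the torus of side $L+1$. The two tori are identical within a distance of order $L$ from any dimer. By the second property, the probability of a triplet on a given dimer is $o(L^{-2})$ in the resulting state. There are $2(L+1)^2$ dimers, so for large $L$ this state has a nonzero overlap with the dimer product.

Now reflect the odd torus about a column of plaquettes. This reflection commutes with the flow. The plaquette singlet is symmetric under exchange of two opposite corners, so the plaquette product is even. The second mirror line of the reflection bisects $L+1$ dimers, so the dimer product is odd. The overlap must vanish, which is a contradiction.

The minimum of the gap along the path thus tends to zero as $L\to\infty$, and by (i) this gap is the spin gap. Let $\Delta_-(x)$ and $\Delta_+(x)$ be the lower and upper limits of $\Delta_L(x)$. By Eqs. (2) and (3), the minimizing couplings accumulate only in $[1/3,1+\sqrt3]$, and $\Delta_-$ is positive outside this interval. By Eq. (4), $\Delta_-$ is continuous and vanishes at each accumulation point. We define $x_1$ and $x_2$ as its smallest and largest zeros.

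Finally we prove that the thermodynamic limit of the gap exists. Fix $x<x_1$. By Eqs. (2) and (4), the gap is bounded below on $[0,x]$ uniformly in $L$. The ground state is then the image of the plaquette product under the flow, which justifies the name PRVB for the whole phase. By the second property its local expectation values converge as $L\to\infty$. The real time correlations converge as well, by the Lieb-Robinson bound [14]. So does $G(t)$, which is their integral over the real time $t'$ against the kernel $|t|/[\pi(t^2+t'^2)]$.

The decay estimates above allow dominated convergence, so $\kappa(\mu)$ has a limit $\kappa_\infty(\mu)$ for $0<2\mu<\Delta_-$. We use the two sides of Eq. (16) along subsequences with $\Delta_L\to\Delta_-$ and $\Delta_L\to\Delta_+$, respectively:

$$\frac{\Delta_-}{v(\Delta_--2\mu)}\le\kappa_\infty(\mu)\le\frac C{(\Delta_+-2\mu)^3}. \tag{18}$$

Letting $2\mu\to\Delta_-$ forces $\Delta_+=\Delta_-$. The same proof applies for $x>x_2$, starting from the dimer product. Equation (4) extends the convergence to $x_1$ and $x_2$ and gives Eq. (5). This completes the proof of (iv). The divergence in Eq. (18) also shows that $\Delta_\infty$ is the exact decay rate of the spin correlation function of the infinite system, so the mode that softens is a bulk triplet.

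Some questions remain beyond these methods. The explicit ranges in (ii) are smaller than the numerical ones, and the cluster mean field limits $x_1\ge3/4$ and $x_2\le2$ proposed in Ref. [7] remain unproved. We have not proved that $x_1<x_2$, or that Néel order lies between them. The exponent $1/3$ is only a lower bound on the gap exponent, for which simulations give about 0.7 [8]. The frustrating second neighbor exchange $J_2$, which is needed for the measured gap of CaV₄O₉ [7,17], is also not covered. It destroys both positivity properties used here, and (i) itself fails on a single plaquette for $J_2>J/2$.

In conclusion, the PRVB and dimer phases of the nearest neighbor Heisenberg model on the 1/5-depleted square lattice have been established with explicit bounds on the gap. Each phase ends at a critical coupling where the triplet gap vanishes continuously. More generally, Eq. (17) shows that the gap of an unfrustrated spin-1/2 Heisenberg antiferromagnet cannot jump in the thermodynamic limit as its positive exchange couplings are varied.
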